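\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\tc}{\mathbf{TC}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\core}{\operatorname{Core}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\F}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title[Motion Planning on Graphs: the Exact Stable Range]{Collision Free Motion Planning on Graphs:\\ the Exact Stable Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological complexity, Configuration spaces of graphs, Arboricity, Right-angled Artin groups}

\begin{abstract}
Let $\Gamma$ be a connected graph with $m\geq 2$ essential vertices. The topological complexity of collision free motion of $n$ objects on $\Gamma$ is at most $2m+1$. Farber (for trees) and Knudsen (in general) showed that it equals $2m+1$ when $n\geq 2m$. We prove that it equals $2m+1$ {\itshape if and only if} $n\geq 2m-\nu(\Gamma)$, where $\nu(\Gamma)$ is the largest number of disjoint subgraphs of $\Gamma$ none of which is a union of three forests (bivalent vertices being suppressed). The same threshold holds for all the sequential complexities $\tc_r$. We also show, for every $\Gamma$ and $n$, that $\tc_r=rd+1$ as soon as $r\geq\min(n,m)$, provided the cohomological dimension $d$ of the configuration space is at least $2$. The proofs combine cycles built from pairs of spanning trees with a new lower bound for the topological complexity of cube complexes.
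\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ vehicles travel along a network of tracks, modelled by a graph $\Gamma$, and must never meet. The states of this system form the configuration space $F(\Gamma,n)$. A motion planning algorithm receives two states and returns a path joining them. As a rule the path cannot depend continuously on the input, and the topological complexity $\tc(F(\Gamma,n))$ of \cite{F1} counts the continuous rules which the algorithm has to use.

M.~Farber \cite{F} discovered that this number does not grow indefinitely with $n$. It is at most $2m+1$, where $m$ is the number of junctions of the network. He showed that for trees the bound is attained once $n\geq 2m$ (with one exception), and conjectured the same for all graphs with $m\geq 2$. B.~Knudsen \cite{K1} proved the conjecture. In \cite{K2} he asked how the number of vehicles at which the complexity stabilizes depends on the graph, and what happens before that.

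The main purpose of this paper is to answer the first question for all graphs. The answer is governed by {\itshape arboricity}. An isolated junction needs two vehicles to make its full contribution. A group of $k$ junctions joined by at least $3k-2$ tracks needs only $2k-1$ vehicles, and we show that no other saving is possible. We also give a partial answer to the second question.

The lower bounds of \cite{F}, \cite{K1} come from tori, in which separate pairs of vehicles circle around separate junctions. With fewer than $2m$ vehicles there is no such torus of dimension $m$. We therefore need both new cycles and a lower bound for $\tc$ which applies to them.

In \S\S\ref{sec:tc}--\ref{sec:conf} we recall definitions and earlier results. Our theorems are stated in \S\ref{sec:main} and proven in \S\S\ref{sec:model}--\ref{sec:proof}.

\section{Topological Invariants $\tc_r(X)$}\label{sec:tc}

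\begin{definition}[\cite{F1}, \cite{Ru}]
Let $X$ be a path-connected space and $r\geq 2$. Then $\tc_r(X)$ is the least number of open sets covering $X^r$ over each of which the evaluation map
$$X^{[0,1]}\to X^r,\qquad \gamma\mapsto \bigl(\gamma(0),\gamma(\tfrac1{r-1}),\dots,\gamma(1)\bigr),$$
has a continuous section. We write $\tc(X)=\tc_2(X)$.
\end{definition}

This is the normalization of \cite{F}; most later papers subtract $1$. The numbers $\tc_r(X)$ are homotopy invariants.

Let $X$ have the homotopy type of a finite connected aspherical complex. Its {\itshape cohomological dimension} $\cd X$ is the largest $d$ such that $H^d(X;M)\neq 0$ for some local system $M$. The number $\tc_r(X)$ is at most the Lusternik--Schnirelmann category of $X^r$, see \cite{BGRT}, and the latter equals $\cd(X^r)+1$ by \cite{EG}, \cite{St}. Hence
\begin{eqnarray}\label{upper}
\tc_r(X)\leq r\cdot\cd X+1.
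\end{eqnarray}
We shall use the following known fact, cf. \cite{D1}.

\begin{lemma}\label{field}
If $d=\cd X$, then $H^d(X;M)\neq0$ for some local system $M$ of vector spaces over a field $\kk$.
\end{lemma}
\begin{proof}
Let $G=\pi_1(X)$. The $G$-module $D=H^d(X;\Z G)$ is nonzero and finitely generated, and $H^d(X;M)=D\otimes_G M$ for all $M$, see \cite[VIII.6]{Br}. A simple quotient of $D$ is a vector space over a prime field $\kk$. Hence $H^d(X;\kk G)=D\otimes_{\Z}\kk\neq0$.
\end{proof}

\section{Configuration Spaces of Graphs}\label{sec:conf}

Let $\Gamma$ be a finite connected graph; loops and multiple edges are allowed. A vertex is {\itshape essential} if its valence is at least $3$. We denote by $V$ the set of essential vertices and assume that $m=|V|\geq1$. The space
$$F(\Gamma,n)=\{(x_1,\dots,x_n)\in\Gamma^n:\ x_i\neq x_j \mbox{ for } i\neq j\}$$
is then connected and aspherical \cite{Gh}, and $\cd F(\Gamma,n)\leq\min(n,m)$ by \cite{Sw}. It depends only on the homeomorphism type of $\Gamma$, so {\itshape we assume throughout that $\Gamma$ has no vertices of valence two}.

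Farber's theorem on trees \cite{F} was extended to small $n$ in \cite{Sc}, \cite{LR} and to all $r$ in \cite{AGH}. D.~L\"utgehetmann and D.~Recio-Mitter \cite{LR} also treated graphs whose essential vertices all separate, and the graphs $\Theta_k$ made of two vertices joined by $k$ edges. For arbitrary graphs the best previous result is the following.

\begin{theorem}[Knudsen \cite{K1}]\label{knudsen}
For $n\geq4$ one has
$$\tc_r(F(\Gamma,n))\geq r\cdot\min(\lfloor n/2\rfloor,m)+1.$$
In particular $\tc_r(F(\Gamma,n))=rm+1$ if $m\geq2$ and $n\geq2m$.
\end{theorem}

Its proof applies a theorem of \cite{GLO}, \cite{FO} to a pair of free abelian subgroups. Theorem \ref{knudsen} is not used below. For unordered configurations see \cite{K2}, \cite{JS}.

\section{The Main Results}\label{sec:main}

For $Q\subset V$ let $E(Q)$ be the set of edges with both ends in $Q$.

\begin{definition}
A nonempty set $Q\subset V$ is {\itshape dense} if $|E(Q)|\geq 3|Q|-2$. For $W\subset V$, let $\nu(W)$ be the largest number of pairwise disjoint dense subsets of $W$. We put $\nu(\Gamma)=\nu(V)$.
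\end{definition}

A theorem of Nash-Williams \cite{NW} states that the edges of a graph can be partitioned into three forests if and only if every set of $k\geq1$ vertices spans at most $3k-3$ edges. Thus $\nu(\Gamma)$ is the number described in the abstract. Our main result is:

\begin{theorem}\label{main}
Let $\Gamma$ be a connected graph with $m\geq2$ essential vertices, and let $r\geq2$. Then
\begin{eqnarray}\label{equal}
\tc_r(F(\Gamma,n))=rm+1\quad\mbox{if and only if}\quad n\geq 2m-\nu(\Gamma).
\end{eqnarray}
For all smaller $n$ one has $\tc_r(F(\Gamma,n))\leq r(m-1)+1$. This is an equality if $n=2m-\nu(\Gamma)-1$ and $m\geq3$.
\end{theorem}

The lower bounds in Theorem \ref{main} are instances of a general estimate:

\begin{theorem}\label{subset}
If $W\subset V$, $|W|\geq2$ and $n\geq 2|W|-\nu(W)$, then $\tc_r(F(\Gamma,n))\geq r|W|+1$ for all $r\geq 2$.
\end{theorem}

Let us look at some examples. A vertex carrying a loop is dense. So is a pair of vertices joined by four edges, which accounts for the value $\tc(F(\Theta_4,3))=5$ found in \cite{LR}. A planar graph without loops or multiple edges has no dense sets. For such graphs Farber's condition $n\geq2m$ is therefore necessary as well as sufficient.

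In the complete graph $K_p$ the dense sets are those with at least $7$ vertices. Hence for $p\geq4$
\begin{eqnarray}
\tc(F(K_p,n))=2p+1\quad\mbox{if and only if}\quad n\geq 2p-\lfloor p/7\rfloor.
\end{eqnarray}
For instance, $\tc(F(K_7,13))=15$ and $\tc(F(K_7,12))=13$.

The next theorem puts no restriction on the number of particles.

\begin{theorem}\label{second}
Suppose that $d=\cd F(\Gamma,n)\geq2$, and let $r\geq2$. Then
\begin{eqnarray}\label{maximal}
\tc_r(F(\Gamma,n))=rd+1
\end{eqnarray}
in each of the following cases: {\rm (a)} $d=\min(n,m)$; {\rm (b)} $r\geq\min(n,m)$.
\end{theorem}

In the excluded case $d\leq1$ the space $F(\Gamma,n)$ is homotopy equivalent to a graph \cite{St}, and its invariants $\tc_r$ are well known. It follows that for all $\Gamma$ and $n$ the sequence $r\mapsto\tc_r(F(\Gamma,n))$ is eventually an arithmetic progression with difference $d$. In particular, the $\tc$-generating function of Farber and Oprea \cite{FO} is rational for all these spaces.

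\begin{corollary}\label{complete}
Let $n\geq2$. If $\Gamma$ contains a subgraph homeomorphic to $K_{2n+1}$ or to $K_{n+1,n+1}$, then $\tc_r(F(\Gamma,n))=rn+1$ for all $r\geq2$.
\end{corollary}
\begin{proof}
Let $\Gamma_0$ be one of these two graphs. Take the sum of all cubes $e_1\times\dots\times e_n$ in $\Gamma_0^n$ whose factors are pairwise disjoint closed edges. Every face of codimension one of such a cube lies in exactly two of them. So the sum is a cycle mod $2$ in $F(\Gamma,n)$, and it does not bound in the $n$-dimensional polyhedron $\Gamma^n$. Hence $d=n=\min(n,m)$, and Theorem \ref{second}(a) applies.
\end{proof}

For $n=2$ this includes the examples $K_5$ and $K_{3,3}$ of \cite{F} and two particles on larger complete graphs, studied in \cite{GG}.

\section{A Cubical Model of $F(\Gamma,n)$}\label{sec:model}

By a {\itshape half-edge} $h$ we mean an end of an edge $e(h)$ at an essential vertex. The space $F(\Gamma,n)$ deformation retracts onto the following finite cube complex $K$, see \cite{Sw} and \cite[Proposition 2.3]{CL}.

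A vertex of $K$ places each of the particles $1,\dots,n$ either inside an edge or at an essential vertex, no two at the same vertex. Along an edge only the order of the particles is recorded. A $j$-cube is given by a vertex of $K$, by $j$ particles located at essential vertices, and by a half-edge at each of these vertices. We call these particles {\itshape active}. Each coordinate of the cube moves one of them through its half-edge onto the edge.

An edge of $K$ which moves particle $i$ through the half-edge $h$ is said to have {\itshape type} $(h,i)$. For $W\subset V$ let $K_W\subset K$ be the subcomplex in which the vertices outside $W$ are never occupied. Its dimension is at most $\min(n,|W|)$. A permutation $\theta$ of the labels acts on $K_W$ and changes the type $(h,i)$ into $(h,\theta(i))$.

A {\itshape right-angled Artin group} $A$ is given by a finite set $\Lambda$ of generators, certain pairs of which commute. Its {\itshape Salvetti complex} $B$ has one vertex and one cube for each set of commuting generators. The universal cover $\tilde B$ is a CAT(0) cube complex. A cubical map $Y\to B$ is a {\itshape local isometry} if it embeds the link of each vertex as a full subcomplex. If $Y$ is connected, such a map is injective on $\pi_1$ and embeds $\tilde Y$ in $\tilde B$ as a convex subcomplex; in particular $Y$ is aspherical. See \cite{CW}, \cite{HW}.

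Let $A_W$ be the right-angled Artin group generated by the types $(h,i)$ with $h$ at a vertex of $W$. Two distinct generators commute when they have different vertices and different labels. Let $B_W$ be its Salvetti complex. The next lemma is a version for $K$ of a construction of Crisp and Wiest \cite{CW}.

\begin{lemma}\label{isometry}
The types define a local isometry $K_W\to B_W$, which extends to a continuous map $\varphi:K\to B_W$.
\end{lemma}
\begin{proof}
Orient each edge of $K_W$ so that its particle leaves the vertex, and send it to the circle of its type. This extends over the cubes. The edges at a vertex of $K_W$ have distinct types. Several of them span a cube, which is then unique, exactly when they involve distinct particles and distinct vertices of $\Gamma$, that is, when their types commute. So the map is a local isometry. For $\varphi$ take $K=K_V\to B_V$, followed by the retraction $B_V\to B_W$ collapsing the circles of the other types.
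\end{proof}

\section{Cycles of Top Dimension}\label{sec:top}

In this section we find exactly when $\cd F(\Gamma,n)=m$.

\begin{theorem}\label{top}
{\rm (a)} If $\emptyset\neq W\subset V$ and $n\geq2|W|-\nu(W)$, then $H_{|W|}(K_W;\Z_2)\neq0$.

{\rm (b)} If $n<2m-\nu(\Gamma)$, then $K$ collapses onto a subcomplex of dimension at most $m-1$.
\end{theorem}

In a $|W|$-cube of $K_W$ every $v\in W$ has an active particle, on some half-edge $h_v$. The other particles rest on edges, which form a multiset $S$ of size $n-|W|$. We call $(h,S)$, where $h=(h_v)_{v\in W}$, the {\itshape state} of the cube. Every such pair is the state of some cube. For each $v$ the cube has two faces. In the {\itshape occupied} face the active particle stays at $v$, and in the {\itshape vacant} face it has moved onto $e(h_v)$. Either face, together with $h_v$, determines the cube.

\begin{proof}[Proof of Theorem \ref{top}(a)]
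Following the notation of \cite{ADK}, we regard edges and half-edges as commuting variables over $\Z_2$ and write a state as the monomial $\prod_v h_v\prod_{e\in S}e$. Given a sum $\omega$ of such monomials, let $z$ be the sum of all cubes whose states occur in $\omega$. Let $\varepsilon_v$ and $\delta_v$ be the ring homomorphisms which substitute $h\mapsto1$ and $h\mapsto e(h)$ respectively, for all half-edges $h$ at $v$.

The coefficient in $\partial z$ of a face occupied at $v$ is the coefficient of the corresponding monomial in $\varepsilon_v\omega$. For a face vacant at $v$ the same holds with $\delta_v\omega$. Since $K_W$ has no cubes of higher dimension, it suffices to find $\omega\neq0$ with
\begin{eqnarray}\label{cycle}
\varepsilon_v\omega=\delta_v\omega=0
\end{eqnarray}
for all $v\in W$. We construct $\omega$ as a product.

Choose $\nu(W)$ disjoint dense subsets of $W$, each minimal under inclusion. Let $Q$ be one of them, $k=|Q|$, and fix a set $E_0\subset E(Q)$ of exactly $3k-2$ edges. Call a pair $((h_v)_{v\in Q},S)$ {\itshape admissible} if the $k$ edges $e(h_v)$ are distinct and
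\begin{eqnarray}\label{partition}
E_0=\{e(h_v):v\in Q\}\sqcup S\sqcup R,
\end{eqnarray}
where $S$ and $R$ are spanning trees of $Q$.

Admissible pairs exist. Indeed, remove any edge $e$ from $E_0$. By the minimality of $Q$ and the theorem of Nash-Williams, the other $3k-3$ edges split into three forests, which must be spanning trees. Call two of them $S$ and $R$. Root the third at an end $v_0$ of $e$. Let $h_{v_0}$ lie on $e$, and let every other $h_v$ point along this tree towards $v_0$.

Let $\omega_Q\neq0$ be the sum of the monomials of all admissible pairs. We claim that it satisfies (\ref{cycle}) for $v\in Q$. Admissible pairs have the same image under $\delta_v$ when they share all $h_w$ with $w\neq v$ and the set $U=S\cup\{e(h_v)\}$. The graph $U$ has a single cycle, and this cycle passes through $v$. The admissible choices of $h_v$ are the half-edges at $v$ on this cycle. There are exactly two, so $\delta_v\omega_Q=0$. The same argument with $R$ in place of $S$ gives $\varepsilon_v\omega_Q=0$.

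At each $v\in W$ outside the chosen dense sets take three half-edges $h^1,h^2,h^3$ and the usual star cycle $\omega_v=\sum_{a\neq b}h^a\,e(h^b)$. It satisfies (\ref{cycle}) at $v$. It is nonzero, because three half-edges cannot lie on one edge.

The product of all $\omega_Q$ and $\omega_v$ is nonzero, satisfies (\ref{cycle}) at every $v\in W$, and has degree $|W|-\nu(W)\leq n-|W|$ in the edges. Multiplying it by a suitable power of any edge gives $\omega$.
\end{proof}

For $k=1$ the cycle $\omega_Q$ is a particle running around a loop. For $k=2$ it is the surface in $F(\Theta_4,3)$ described in \cite{CL}.

Part (b) needs a combinatorial lemma. For the sake of induction we allow here any finite graph with any set $V$ of its vertices. A {\itshape state} $(h,S)$ again consists of a half-edge $h_v$ at each $v\in V$ and a finite multiset $S$ of edges. Let $(h,S)$ and $(h',S')$ be states such that $h$ and $h'$ differ at $v$ and nowhere else. They are related by an {\itshape $\varepsilon$-move} at $v$ if $S'=S$, and by a {\itshape $\delta$-move} at $v$ if $S'+e(h'_v)=S+e(h_v)$. A family $\F$ of states is {\itshape closed} if each of its states admits, at each $v\in V$, an $\varepsilon$-move and a $\delta$-move leading to states of $\F$.

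A nonempty set $Q\subset V$ is a {\itshape tree component} of a multiset $U$ of edges if the edges of $U$ having an end in $Q$, counted with multiplicity, form a spanning tree of $Q$.

\begin{lemma}\label{closed}
If $(h,S)$ belongs to a closed family $\F$, then every tree component of $S$ contains a dense set.
\end{lemma}
\begin{proof}
We begin with an exchange property.

\smallskip
\noindent$(*)$ {\itshape Let $Q$ be a tree component of $U$, and let $e\neq e'$ be edges at $v\in Q$, with $e'\in U$. Put $U'=U+e-e'$. Then either a proper subset of $Q$ is a tree component of $U'$, or else $Q$ is a tree component of $U'$ and $e\in E(Q)\setminus U$.}
\smallskip

Indeed, removing $e'$ cuts the tree into two parts. If $e$ has no end in the part not containing $v$, that part is a tree component of $U'$. Otherwise $e$ reconnects the two parts.

Now take a counterexample to the lemma in which the tree component $Q$ has the least possible size $k$. As $Q$ contains no dense set, there are no loops at its vertices, and we may identify $h_v$ with $e(h_v)$ for $v\in Q$. By minimality, no proper subset of $Q$ is a tree component for any state of $\F$. Below, all moves are moves within $\F$.

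Let $\F_1\subset\F$ consist of the states for which $Q$ is a tree component of $S$. By $(*)$, moves at vertices of $Q$ preserve $\F_1$, and $h_v\in E(Q)\setminus S$ for every state of $\F_1$ and every $v\in Q$. Moreover $h_v\neq h_w$ for distinct $v,w\in Q$, since after a $\delta$-move at $v$ the multiset $S'$ contains $h_v$ but not $h_w$. Hence, for each state of $\F_1$, the set of unused edges
$$R=E(Q)\setminus\bigl(S\cup\{h_v:v\in Q\}\bigr)$$
has at most $(3k-3)-(k-1)-k=k-2$ elements. So $R$ has at least two tree components inside $Q$.

Among the tree components inside $Q$ of all these sets $R$ choose one, $Q'$, of least size. Then $Q'\neq Q$. Let $\F_2\subset\F_1$ consist of the states for which $Q'$ is a tree component of $R$. A $\delta$-move at $v\in Q'$ does not change $R$, while an $\varepsilon$-move replaces $R$ by $R+h_v-h'_v$. By $(*)$ and the choice of $Q'$, these moves preserve $\F_2$, and $h_v\in E(Q')$ for every state of $\F_2$ and every $v\in Q'$.

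Thus moves at vertices of $Q'$ involve only edges of $E(Q')$. Consequently the pairs $(h|_{Q'},\,S\cap E(Q'))$, with $(h,S)\in\F_2$, form a nonempty closed family on the graph $(Q',E(Q'))$. Each $S\cap E(Q')$ is a forest, so it has a tree component in this graph. That component has fewer than $k$ vertices and therefore contains a dense set, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}(b)]
Collapse $m$-cubes of $K$ through free faces for as long as possible, and suppose that some $m$-cubes remain. Then every $(m-1)$-face of a remaining $m$-cube lies in a second one. Two cubes sharing a face occupied at $v$ have states related by an $\varepsilon$-move at $v$. Two cubes sharing a face vacant at $v$ have states related by a $\delta$-move at $v$. So the states of the remaining cubes form a closed family.

Let $(h,S)$ be one of them. By Lemma \ref{closed}, $S$ has at most $\nu(\Gamma)$ tree components. Divide $V$ into the classes connected by edges of $S$. A class of $k$ vertices meets at least $k$ edges of $S$, counted with multiplicity, unless it is a tree component, in which case it meets $k-1$. No edge of $S$ meets two classes. Hence $n-m=|S|\geq m-\nu(\Gamma)$, contrary to the assumption.
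\end{proof}

\section{A Lower Bound for $\tc_r(X)$}\label{sec:lower}

Let $A$ be any right-angled Artin group, with generating set $\Lambda$ and Salvetti complex $B$. We say that two generators {\itshape conflict} if they do not commute.

\begin{definition}
A set $P\subset\Lambda$ is {\itshape binding} if $|P|\geq2$, the graph of conflicts on $P$ is connected, and every generator outside $P$ conflicts with an element of $P$.
\end{definition}

Let $Y\to B$ be a local isometry. Each hyperplane of $Y$ has a {\itshape type} $s\in\Lambda$, that of the edges which it crosses. For $P\subset\Lambda$ let $Y[P]$ be the closed set of points which lie, for every $s\in P$, on a hyperplane of type $s$. A cohomology class of $Y$ is {\itshape supported on $P$} if it restricts to zero on $Y\setminus Y[P]$.

\begin{theorem}\label{lower}
Let $X$ be path-connected, let $\varphi:X\to B$ be continuous, and let $r,d\geq2$. For $a=1,\dots,r$ let $Y_a\subset X$ be a finite connected cube complex on which $\varphi$ is a local isometry. Let $u_a\in H^d(Y_a;M_a)$ be a nonzero class supported on $P_a\subset\Lambda$, where the $M_a$ are local systems of vector spaces over one field. If $P=P_1\cup\dots\cup P_r$ is binding, then $\tc_r(X)\geq rd+1$.
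\end{theorem}

We use the description of $\tc_r$ by equivariant maps from \cite{FGLO}, \cite{FO}. The idea that cyclic centralizers are negligible for dimension reasons comes from the work on hyperbolic groups in \cite{FM}, \cite{D2}, \cite{HL}. Our groups also have large centralizers, and the new step is to move these off the supports of the classes $u_a$.

We need two standard facts on CAT(0) cube complexes, see \cite{Ro} and \cite[\S2]{BHS}. First, finitely many pairwise intersecting convex subcomplexes have a common point (the Helly property). Second, there is a canonical cubical retraction onto any convex subcomplex, the {\itshape gate map}. It sends each edge either to a vertex or to an edge crossing the same hyperplane.

The hyperplanes of type $s$ in $\tilde B$ are disjoint. They are the edges of a tree $T_s$, and there is an equivariant map $q_s:\tilde B\to T_s$ collapsing the edges of all other types. The group $A$ acts on $T_s$ without inversions. The vertex stabilizers are the conjugates of $\langle\Lambda\setminus\{s\}\rangle$. The edge stabilizers are the conjugates of the subgroup generated by the generators $t\neq s$ commuting with $s$.

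Call $s$ {\itshape idle} for a subgroup $Z\subset A$ if the fixed subtree $T_s^Z$ is nonempty. This depends only on the conjugacy class of $Z$. Put
$$\core(Z)=\bigcap_{s\ {\rm idle}}q_s^{-1}(T_s^Z)\subset\tilde B,$$
the empty intersection being $\tilde B$.

\begin{lemma}\label{core}
{\rm (i)} If $Z_0\supset\dots\supset Z_j$, then $\bigcap_i\core(Z_i)$ is a nonempty convex subcomplex.

{\rm (ii)} If $s$ is idle for $Z$ and $\core(Z)$ meets a hyperplane of type $s$, then every generator conflicting with $s$ is idle for $Z$.

{\rm (iii)} If all generators are idle for $Z$, then $Z=1$.
\end{lemma}
\begin{proof}
(i) The preimage of a subtree under $q_s$ is a convex subcomplex. By the Helly property it suffices to show that two nonempty sets $q_s^{-1}(T_s^{Z})$ and $q_t^{-1}(T_t^{Z'})$ with $Z\subset Z'$ intersect. The image of the second one in $T_s$ is a $Z$-invariant subtree. Its point nearest to a given $Z$-fixed vertex is fixed by $Z$, as required.

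(ii) The group $Z$ fixes an edge of $T_s$. If $t$ conflicts with $s$, the stabilizer of this edge is conjugate to a subgroup of $\langle\Lambda\setminus\{t\}\rangle$.

(iii) Let $x$ be a vertex of $\core(Z)$ and $z\in Z$. Then $q_s(zx)=q_s(x)$ for all $s$, so no hyperplane separates $x$ from $zx$. Hence $zx=x$ and $z=1$.
\end{proof}

Fix a binding set $P$. Call a subgroup {\itshape full} if no element of $P$ is idle for it.

\begin{lemma}\label{cyclic}
Suppose that the centralizer $C$ of an element $g\neq1$ contains a full subgroup. Then $C$ is infinite cyclic, and all its nontrivial subgroups are full. Moreover $C$ is the centralizer of each of its nontrivial elements, and $C$ is its own normalizer.
\end{lemma}
\begin{proof}
The centralizer theorem of Servatius \cite{Se} says that, after a conjugation,
$$C=\langle\Lambda_0\rangle\times\langle g_1\rangle\times\dots\times\langle g_l\rangle,\qquad l\geq1,\quad 1\neq g_j\in\langle\Lambda_j\rangle,$$
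where $\Lambda_0,\dots,\Lambda_l\subset\Lambda$ are disjoint and generators from different sets commute. A generator outside all the $\Lambda_j$ is idle for $C$, so $P\subset\bigcup\Lambda_j$. As $P$ is binding, it lies in one of these sets and the others are empty. Hence $C=\langle g_1\rangle$. For $s\in P$ the element $g_1$ fixes no point of $T_s$. So it translates a line, and its nontrivial powers fix no point either.

If $1\neq c\in C$, the centralizer of $c$ contains $C$, so it is cyclic by what we have just shown. It therefore centralizes $g$ and equals $C$. Finally, let $f\neq1$ normalize $C$. Then $f^2$ centralizes $C$, so $1\neq f^2\in C$. Since $f$ commutes with $f^2$, we get $f\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $Y=Y_1\times\dots\times Y_r$ and $\pi=\pi_1(Y)$. We regard $\tilde Y$ as a convex subcomplex of $\tilde B^r$ and $\pi$ as a subgroup of $A^r$. By the K\"unneth formula the class
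$$u=u_1\times\dots\times u_r\in H^{rd}(Y;M),\qquad M=M_1\otimes\dots\otimes M_r,$$
is nonzero. Each $u_a$ comes from the pair $(Y_a,Y_a\setminus Y_a[P_a])$, so $u$ vanishes on the complement of $\prod_aY_a[P_a]$.

For a $\pi$-complex $L$ write $H^*_\pi(L)=H^*((\tilde Y\times L)/\pi;M)$, and let $u_L\in H^{rd}_\pi(L)$ be the pullback of $u$. Let $\Delta\subset A^r$ be the diagonal subgroup, and let $N$ be the simplicial complex of all finite nonempty subsets of $A^r/\Delta$.

\smallskip
{\itshape Step 1. If $\tc_r(X)\leq rd$, then $u_L\neq0$ for every $\pi$-subcomplex $L\subset N$ containing the $(rd-1)$-skeleton.}

Let $U_1,\dots,U_{rd}$ be an open cover of $X^r$ with local sections. On $U_j$ the $r$ projections to $X$ are homotopic. So $\varphi^r:U_j\cap Y\to B^r$ is homotopic to a map into the diagonal, and it lifts to the covering of $B^r$ with fibre $A^r/\Delta$. Such a lift is a locally constant $\pi$-map $f_j$ from the preimage of $U_j$ in $\tilde Y$ to $A^r/\Delta$. Take a partition of unity $(p_j)$ on $Y$ subordinate to the cover. Then $\sum_jp_jf_j$ is a $\pi$-map from $\tilde Y$ to the $(rd-1)$-skeleton of $N$. It gives a section of $(\tilde Y\times L)/\pi\to Y$, whence $u_L\neq0$.

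\smallskip
{\itshape Step 2. The stabilizers of simplices.}

Roots in $A$ are unique, because $A$ is residually torsion-free nilpotent \cite{DK}. So an element of $A^r$ fixes a vertex of $N$ whenever one of its positive powers does. Hence the stabilizer in $A^r$ of a simplex $\sigma$ fixes $\sigma$ pointwise. If $(g_1,\dots,g_r)\Delta\in\sigma$, this stabilizer has the form
$$\{(g_1zg_1^{-1},\dots,g_rzg_r^{-1}):z\in Z\}$$
for a subgroup $Z\subset A$. Its projections $Z_1(\sigma),\dots,Z_r(\sigma)$ to the factors are conjugate to $Z$. We call $\sigma$ {\itshape free} if $Z=1$, {\itshape full} if $Z$ is full, and {\itshape partial} otherwise. The vertices are full.

Let $\sigma$ be a full simplex of positive dimension, translated so that $\Delta\in\sigma$. Write its vertices as $(1,g_2,\dots,g_r)\Delta$. Then $Z$ is the common centralizer of all the elements $g_a$ which appear, and one of them is nontrivial. Let $C$ be its centralizer. By Lemma \ref{cyclic}, $C$ is cyclic and contains all these elements. So $\sigma$ lies in the contractible subcomplex $L_C$ spanned by the vertices $c\Delta$, $c\in C^r$.

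Again by Lemma \ref{cyclic}, every simplex of positive dimension in $L_C$ has the diagonal copy of $C$ as its stabilizer, and $L_C$ is the fixed set of this group. An element of $A^r$ preserving $L_C$ normalizes this group, and so lies in $C^r$. Call the translates of the complexes $L_C$ {\itshape sheets}. We have shown that each full simplex of positive dimension lies in exactly one sheet.

A simplex having a full face of positive dimension is full or free, by Lemma \ref{cyclic}. Hence the partial simplices and all the vertices form a subcomplex $N_1$. Let $N_2$ be the union of $N_1$ and the sheets; it consists of all non-free simplices. Let $N_3$ be the union of $N_2$ and the $(rd-1)$-skeleton of $N$.

\smallskip
{\itshape Step 3. The restriction $H^{rd}_\pi(N_3)\to H^{rd}_\pi(N_1)$ is injective.}

The simplices of $N_3$ outside $N_2$ are free and have dimension less than $rd$. Hence $H^{rd}_\pi(N_3,N_2)=0$. By excision, $H^{rd}_\pi(N_2,N_1)$ is the product of the equivariant cohomology groups $H^{rd}_{G}(L,L^{(0)})$ with coefficients in $M$. Here $L$ runs over representatives of the $\pi$-orbits of sheets, and $G$ is the stabilizer of $L$ in $\pi$. Consider the exact sequence
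$$H^{rd-1}_G(L^{(0)})\to H^{rd}_G(L,L^{(0)})\to H^{rd}_G(L)=H^{rd}(G;M).$$
The last term vanishes because $G$ is free abelian of rank at most $r<rd$. The first vanishes because the stabilizers in $G$ of the vertices of $L$ are trivial or infinite cyclic, and $rd-1>1$. Thus $H^{rd}_\pi(N_2,N_1)=0$ as well.

\smallskip
{\itshape Step 4. One has $u_{N_1}=0$.}

To each simplex $\sigma$ of $N_1$ we assign, equivariantly, a convex set $D(\sigma)\subset\tilde B^r$. For a vertex $\sigma=(g_1,\dots,g_r)\Delta$ put
$$D(\sigma)=\{(g_1x,\dots,g_rx):x\in\tilde B\},$$
and for a partial simplex put
$$D(\sigma)=\core(Z_1(\sigma))\times\dots\times\core(Z_r(\sigma)).$$

Each $D(\sigma)$ misses $\Omega=\prod_a\tilde B[P_a]$. For a vertex, a point of $D(\sigma)\cap\Omega$ would give a point $x$ lying on hyperplanes of all the types in $P$. This is impossible, since hyperplanes of conflicting types are disjoint. For a partial simplex, the groups $Z_a(\sigma)$ have the same idle generators, and one of these lies in $P$. Suppose that $D(\sigma)$ meets $\Omega$. Lemma \ref{core}(ii) then shows that every generator conflicting with an idle element of $P$ is idle. As $P$ is binding, all generators are idle. By Lemma \ref{core}(iii) the simplex is free, a contradiction.

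For a chain $\sigma_0\subset\dots\subset\sigma_j$ in $N_1$ the sets $D(\sigma_i)$ have a common point. Indeed, we may assume that $\Delta\in\sigma_0$. The groups $Z_a(\sigma_i)$ then do not depend on $a$ and decrease with $i$. By Lemma \ref{core}(i) their cores share a point $x$, and $(x,\dots,x)$ lies in every $D(\sigma_i)$.

A simplex $\tau$ of the second barycentric subdivision of $N_1$ is a nested sequence of such chains. Let $D'(\tau)$ be the intersection of the sets $D(\sigma)$ over the smallest of these chains. The sets $D'(\tau)$ are contractible, miss $\Omega$, and satisfy $D'(\tau')\subset D'(\tau)$ for $\tau'\subset\tau$. The group $\pi$ permutes the cells $c\times\tau$ of $\tilde Y\times N_1$ freely. By induction on skeleta there is a $\pi$-map
$$\Phi:\tilde Y\times N_1\to\tilde B^r\setminus\Omega,\qquad \Phi(c\times\tau)\subset D'(\tau).$$

Let $\rho:\tilde B^r\to\tilde Y$ be the product of the gate maps. It is $\pi$-equivariant, and $\rho^{-1}(\Omega)\subset\Omega$. So $\rho\Phi$ misses $\Omega$. It is equivariantly homotopic, along geodesics, to the projection $\tilde Y\times N_1\to\tilde Y$. Therefore the projection $(\tilde Y\times N_1)/\pi\to Y$ is homotopic to a map into the complement of $\prod_aY_a[P_a]$, where $u$ vanishes.

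\smallskip
Steps 3 and 4 give $u_{N_3}=0$. By Step 1, $\tc_r(X)>rd$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{subset} and \ref{second}}\label{sec:proof}

We produce binding sets by permuting the labels of the particles, a device which goes back to \cite{F}.

\begin{lemma}\label{topclass}
Let $W\subset V$ and $d=\min(n,|W|)\geq2$. If $H^d(K_W;M)\neq0$ for a local system $M$ of vector spaces over a field, then $\tc_r(F(\Gamma,n))\geq rd+1$ for all $r\geq2$.
\end{lemma}
\begin{proof}
Every $d$-cochain on $K_W$ is a cocycle. So some cochain concentrated on a single $d$-cube $c$ represents a nonzero class $u_1$ on the component $Y_1$ containing $c$. This class vanishes on the complement of the centre of $c$. Hence it is supported on the set $P_1=\{(h_1,i_1),\dots,(h_d,i_d)\}$ of types of the edges of $c$.

Let $\theta$ be the cyclic permutation $i_j\mapsto i_{j+1}$, with indices mod $d$. For $a\geq2$ let $Y_a,u_a,P_a$ be the images of $Y_1,u_1,P_1$ under $\theta$. The type $(h_j,i_{j+1})$ conflicts with both $(h_j,i_j)$ and $(h_{j+1},i_{j+1})$, so the graph of conflicts on $P=\bigcup P_a$ is connected. As $d=\min(n,|W|)$, the set $P$ involves either all the labels or all the vertices of $W$. Thus $P$ is binding in $A_W$. Apply Theorem \ref{lower} to the map $\varphi:K\to B_W$ of Lemma \ref{isometry}.
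\end{proof}

\begin{proof}[Proof of Theorem \ref{subset}]
We have $n\geq2|W|-\nu(W)\geq|W|$. By Theorem \ref{top}(a), $H^{|W|}(K_W;\Z_2)\neq0$. Now use Lemma \ref{topclass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n\geq2m-\nu(\Gamma)$, then Theorem \ref{subset} with $W=V$ and inequality (\ref{upper}) give $\tc_r(F(\Gamma,n))=rm+1$. For smaller $n$, Theorem \ref{top}(b) and (\ref{upper}) give $\tc_r(F(\Gamma,n))\leq r(m-1)+1$.

Finally, let $m\geq3$ and obtain $W$ from $V$ by deleting one vertex. Then $\nu(W)\geq\nu(\Gamma)-1$, so $2|W|-\nu(W)\leq2m-\nu(\Gamma)-1$. Theorem \ref{subset} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By (\ref{upper}) only the lower bound is needed. Case (a) follows from Lemmas \ref{field} and \ref{topclass} with $W=V$.

For (b), fix the field $\kk$ of Lemma \ref{field}. Choose a minimal set $W\subset V$ for which there is a nonzero class $u\in H^d(K_W;M)$, with $M$ a local system over $\kk$. Note that $n\geq2$ and $|W|\geq2$, since $d\geq2$.

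Let $v\in W$. The hyperplanes of types $(h,i)$ with $h$ at $v$ are pairwise disjoint. Their complement in $K_W$ deformation retracts onto $K_{W\setminus\{v\}}\sqcup K'$, where $K'$ consists of the cubes in which a particle rests at $v$. Pushing this particle through a fixed half-edge gives a type-preserving map $K'\to K_{W\setminus\{v\}}$. Its composite with $K_{W\setminus\{v\}}\to B_{W\setminus\{v\}}$ is a local isometry, by the proof of Lemma \ref{isometry}. So the components of $K'$ are aspherical, and their fundamental groups embed in those of the components of $K_{W\setminus\{v\}}$. By the minimality of $W$ and Shapiro's lemma, both $K_{W\setminus\{v\}}$ and $K'$ have $H^d=0$ for all local systems over $\kk$.

Hence $u$ vanishes on the complement of the hyperplanes at $v$. By excision it is a sum of classes each supported on a single type at $v$. One of these is nonzero on some component of $K_W$; let $h_v$ be the half-edge of its type. Permuting the labels, we obtain for {\itshape every} label $i$ a component of $K_W$ with a nonzero class of degree $d$ supported on $\{(h_v,i)\}$.

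If $r\geq n$, fix $v$ and put $P=\{(h_v,i):1\leq i\leq n\}$. Otherwise $r\geq m$, and we put $P=\{(h_v,1):v\in W\}$. In both cases $P$ is binding in $A_W$ and has at most $r$ elements. Write it as a union of $r$ one-element sets $P_a$, with repetitions if necessary, and apply Theorem \ref{lower}.
\end{proof}

\section{Conclusion}

The complexity of collision free motion planning on a graph with $m\geq2$ essential vertices reaches its final value at exactly $2m-\nu(\Gamma)$ objects. This number lies between $m$ and $2m$. It does not depend on the number of intermediate states through which the motion has to pass.

For a planar network without loops or parallel tracks, two objects per junction are needed to reach the worst case. A highly connected network reaches it sooner, by one object for each disjoint part whose tracks cannot be divided among three forests.

Below this threshold our results are incomplete. We have no formula for $d=\cd F(\Gamma,n)$ in general, and equality (\ref{maximal}) is not proven in general when both $d$ and $r$ are less than $\min(n,m)$. It is natural to ask whether (\ref{maximal}) holds for all $r\geq2$ whenever $d\geq2$.

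\end{document}
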